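\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Ol}{{\mathcal O}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\pu}{{\mathbb P^1}}
\newcommand{\proj}{\mathbb P}
\newcommand{\quadr}{\mathbb Q}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Contractions of Fano manifolds and the pseudoindex}
\author{Claude}
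\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex Fano manifold and let $f\colon X\to Y$ be a contraction.
We prove that the pseudoindex of $X$ is at most the pseudoindex of $Y$ when $f$ is smooth,
and that this can fail when $f$ is only flat.
For every $f$, the pseudoindex of $X$ is at most the degree of any dominating family of rational curves on $Y$.
If equality holds for a family whose chains connect $Y$, then $X$ is a product and $f$ is a projection.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex Fano manifold and let $i_X$ be its \emph{pseudoindex}, {\em i.e.} the least
anticanonical degree of a rational curve on $X$. Let $f\colon X\to Y$ be a contraction.
If $f$ is smooth, then $Y$ is again a Fano manifold, by a theorem of Koll\'ar, Miyaoka and Mori
\cite[Corollary 2.9]{KMM}. In order to argue by induction on Fano manifolds of large pseudoindex
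one needs a quantitative form of this theorem:\par
\bigskip
\begin{center}
\begin{minipage}{10cm}
Is the degree of a rational curve on $Y$ at least $i_X$? In particular, is $i_X\le i_Y$ when $f$ is smooth,
and when does equality force $X$ to be a product?
\end{minipage}
\end{center}\par
\bigskip
Bonavero, Casagrande, Debarre and Druel treated the case in which all the fibers are projective spaces
\cite[Lemme 2.5]{BCDD}. They showed that $i_X\le i_Y$, and that in case of equality $f$ is trivial
over the rational curves of degree $i_Y$. A global splitting theorem for projective bundles is due to
Andreatta and Wi\'sniewski \cite[Proposition 1.2]{AW}.
Statements of this kind are a standard tool in classification (see for instance \cite{Fu} and \cite{Wa}).
Their proofs use the splitting of vector bundles on $\pu$, and so do not apply to families
whose fibers vary in moduli or degenerate.\par
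\medskip
For smooth blow-ups the question was studied by Bonavero \cite{Bo}: the inequality $i_X\le i_Y$ holds
if the center has small dimension, and is false in general. For an arbitrary contraction, horizontal families of
rational curves give the bound $i_X\le \dim Y+1$ (see \cite[Section 6]{ACO}), which depends only on the dimension of $Y$.
There are also splitting theorems which make no assumption on the type of the fibers (\cite{CH}, \cite{CCM}, \cite{Zh}),
but they require the relative anticanonical divisor to be nef.
As far as we know, the question above has not been answered beyond these cases.\par
\medskip
Here we answer it with no restriction on the fibers. Since $Y$ may be singular, we define the degree of
a dominating irreducible component $W$ of $\Hom(\pu,Y)$ as $\delta(W):=\dim W-\dim Y$.
This is the anticanonical degree if $Y$ is smooth. We say that $W$ \emph{connects} $Y$
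if two general points are joined by a chain of general curves of $W$. This is automatic if $Y$ is smooth of Picard number one.

\begin{theorem*}
Let $X$ be a Fano manifold and let $f\colon X\to Y$ be a contraction onto a variety of positive dimension,
with general fiber $F$.
\begin{enumerate}
\item If $Y$ is smooth, then $-K_Y\cdot C\ge i_X$ for every rational curve $C$ which is not contained in the
discriminant of $f$. In particular, $i_X\le i_Y$ if $f$ is smooth.
\item Every dominating family $W$ of rational curves on $Y$ satisfies $\delta(W)\ge i_X$.
\item If $\delta(W)=i_X$ and $W$ connects $Y$, then $X\simeq F\times Y$ over $Y$.
\end{enumerate}
\end{theorem*}

Part (3) assumes neither that $Y$ is smooth nor that $f$ is equidimensional. It yields relative versions
of the numerical characterizations of projective spaces and of quadrics (Corollaries (\ref{proj}) and (\ref{quad})).
The curves in the discriminant must be excluded in (1): Example (\ref{flat}) gives flat morphisms of Fano manifolds
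with $i_Y=1$ and $i_X$ arbitrarily large.\par
\medskip
The proof has two steps. By the theorem of Graber, Harris and Starr \cite{GHS} we can lift rational curves from $Y$ to $X$.
A lift of least degree either has smaller anticanonical degree than the given curve,
or moves so as to pass through every point of a general fiber.
In the second case we consider the rationally connected fibration defined by the lifts.
Its equivalence classes are finite over $Y$, so their dimension cannot jump.
As in \cite{BCD}, the fibration is then a morphism, and it gives the second projection of $X$.

\section{Background material}

We work over the complex numbers. Varieties and curves are irreducible, and a \emph{manifold} is a smooth projective variety.
A \emph{contraction} is a surjective morphism with connected fibers $f\colon X\to Y$ of normal projective varieties;
we always assume $\dim Y>0$.
If $X$ is smooth we denote by $Y^0$ the largest open subset of $Y_\reg$ over which $f$ is smooth,
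and we call its complement the \emph{discriminant} of $f$.

\begin{definition}
A \emph{family of rational curves} on a projective variety $Y$ is an irreducible component $W$ of $\Hom(\pu,Y)$
which parametrizes non-constant morphisms. For $t\in\pu$ we denote by $\ev_t\colon W\to Y$ the evaluation at $t$.
The family is \emph{dominating} if $\ev_0$ is dominant, and in this case we set $\delta(W):=\dim W-\dim Y$.\\
For a Cartier divisor $L$ and $u\in W$ we write $L\cdot W=L\cdot u:=\deg u^*L$.
We denote by $\W$ the closure in $\Chow(Y)$ of the set of cycles $u_*[\pu]$, $u\in W$,
and we say that $W$ is \emph{unsplit} if all the cycles in $\W$ are irreducible and reduced.
The union of the curves of $W$ through a point $y$ is denoted by $\loc(W_y)$.
\end{definition}

Recall that $u\colon\pu\to Y_\reg$ is \emph{free} if $u^*T_Y$ is nef.

\begin{proposition}{\rm (}\cite[II.1.2, II.3, IV.2.6]{Ko}{\rm )}\label{basic}
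Let $W$ be a family of rational curves on $Y$ whose general member is contained in $Y_\reg$.
\begin{itemize}
\item[(a)] $\dim W\ge -K_Y\cdot W+\dim Y$.
\item[(b)] If $W$ is dominating, then its general member is free and misses any given closed subset of codimension two,
and $\delta(W)=-K_Y\cdot W$. The maps $\ev_t$ are smooth at the free members.
\item[(c)] If $Y$ is smooth and $W$ is unsplit, then every component of a non-empty $\loc(W_y)$ has dimension at least $-K_Y\cdot W-1$.
\end{itemize}
\end{proposition}

\begin{definition}\label{connect}
Dominating families $W^1,\dots,W^s$ \emph{connect} $Y$ if the following holds for every choice of dense open subsets $U^i\subset W^i$.
For a general pair $(y,y')\in Y\times Y$ there are $u_1,\dots,u_m\in\bigcup U^i$ such that
$$u_1(0)=y,\qquad u_j(\infty)=u_{j+1}(0)\ \text{ for } j<m,\qquad u_m(\infty)=y'.$$
\end{definition}

\begin{remark}\label{free}
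If $Y$ is smooth it is enough to check this condition when $U^i$ is the set of free members of $W^i$.
Indeed, by Proposition (\ref{basic}), the space of chains of free curves of a given type is smooth over each of its factors,
so the chains whose members lie in prescribed dense open subsets are dense in it.
\end{remark}

\begin{proposition}{\rm (}\cite[IV.4.13, IV.4.14]{Ko}{\rm )}\label{freequot}
Let $W$ be a dominating family on a manifold $Y$. There is a dominant rational map $\pi\colon Y\dashrightarrow T$,
with irreducible general fiber, which contracts a general curve of $W$ and such that two general points of a general fiber
are joined by a chain of free curves of $W$. If $\rho_Y=1$ then $T$ is a point, so $W$ connects $Y$.
\end{proposition}

Fano manifolds are rationally connected (\cite{Ca}, \cite{KMM}). Rationally connected manifolds are simply connected
\cite[Corollary 4.18]{De}, and rational connectedness is constant in smooth projective families \cite[IV.3.11]{Ko}.
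We will also need the following results.

\begin{theorem}{\rm (}\cite{GHS}{\rm )}\label{ghs}
A projective morphism onto a smooth curve whose general fiber is rationally connected has a section.
If the target and the general fiber of a contraction are rationally connected, then so is its source.
\end{theorem}

\begin{theorem}{\rm (}\cite{CMSB}; \cite{Mi}, \cite{DH}{\rm )}\label{char}
Let $Y$ be a uniruled manifold of dimension $k$. If every dominating family on $Y$ has anticanonical degree at least $k+1$,
then $Y\simeq\proj^k$. If $Y$ is Fano, $k\ge 3$ and $i_Y=k$, then $Y$ is a quadric $\quadr^k$.
\end{theorem}

\section{Chains of rational curves and products}

Let $X$ be a normal projective variety. Let $\V^1,\dots,\V^s$ be closed irreducible subsets of $\Chow(X)$
parametrizing connected $1$-cycles with rational components, each of which covers $X$.
Two points of $X$ are \emph{equivalent} if they are joined by a connected chain of such cycles.
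The equivalence classes will simply be called \emph{classes}.

\begin{proposition}{\rm (}\cite{Ca}, \cite[IV.4.16, IV.3.13.3]{Ko}, \cite[Lemma 4.1]{ACO}{\rm )}\label{rc}
\begin{itemize}
\item[(a)] There is a proper morphism, defined on a dense open subset of $X$, whose fibers are classes.
Any two points of a fiber are joined by a chain of uniformly bounded length.
\item[(b)] Every curve contained in a class is numerically equivalent to a rational linear combination
of irreducible components of cycles in $\V^1,\dots,\V^s$.
\end{itemize}
\end{proposition}

A general class is normal and connected, hence irreducible. The next lemma uses the fact that the fibration in (a)
can only be undefined where the dimension of the classes jumps. This dimension count comes from
\cite[Proposition 1]{BCD}; compare also \cite[Lemmas 2.4 and 4.2]{NO}.

\begin{lemma}\label{nojump}
Let $f\colon X\to Y$ be a contraction. Assume that
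\begin{itemize}
\item[(i)] no curve contained in a class is contracted by $f$;
\item[(ii)] a general class $G$ dominates $Y$.
\end{itemize}
Then there is a morphism $g\colon X\to Z$ onto a normal projective variety, whose general fibers are the general classes, such that
$(g,f)\colon X\to Z\times Y$ is finite and surjective. In particular $f$ is equidimensional.
If $f|_G$ is birational, then $(g,f)$ is an isomorphism.
\end{lemma}

\begin{proof}
Set $k:=\dim Y$. By (i), every closed subvariety contained in a class has dimension at most $k$; by (ii), $\dim G=k$.
Let $Z$ be the normalization of the closure in $\Chow(X)$ of the set of general classes.
Let $\mathcal G\subset Z\times X$ be the support of the universal cycle, and let $e\colon\mathcal G\to X$ be the projection, which is birational.\\
The pairs of points joined by a chain of bounded length form a closed subset of $X\times X$.
Passing to the limit, we see that the support of every cycle parametrized by $Z$ lies in a single class.\par
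\smallskip
Suppose that $e^{-1}(x)$ contains a curve $B\times\{x\}$. The cycles parametrized by $B$ pass through $x$, so their union
lies in the class of $x$. The map $Z\to\Chow(X)$ is finite, and a $k$-dimensional closed set supports only finitely many effective
$k$-cycles of a given degree. Hence this union has dimension $k+1$, which is impossible.\par
\smallskip
Thus $e$ is finite and birational, so it is an isomorphism, and we get $g\colon X\to Z$.
The fibers of $g$ are contained in classes, so $(g,f)$ is finite by (i). It is surjective since $\dim Z=\dim X-k$,
and its degree is that of $f|_G$. The last assertion follows from the normality of $Z\times Y$.
\end{proof}

If $X$ is smooth and $f$ is equidimensional, then the complement of $X^*:=f^{-1}(Y_\reg)$ has codimension at least two.
Therefore the divisor class $K_{X^*}-f^*K_{Y_\reg}$ extends uniquely to a divisor class $K_{X/Y}$ on $X$, even if $Y$ is singular.

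\begin{proposition}\label{product}
In the setting of Lemma (\ref{nojump}), assume that $X$ is a rationally connected manifold and that $K_{X/Y}$
is numerically trivial on a general class. Then $X\simeq Z\times Y$ over $Y$.
\end{proposition}

\begin{proof}
A general class $G$ is a general fiber of $g$, so it is smooth and $K_G=K_X|_G$.
Since $f|_G$ is finite, the complement of $G^*:=G\cap X^*$ has codimension at least two in $G$.
The closure of the ramification divisor of $G^*\to Y_\reg$ is thus linearly equivalent to $K_{X/Y}|_G$.
Being effective and numerically trivial, it is zero. Hence $G^*\to Y_\reg$ is finite and \'etale.\\
Consider the finite \'etale cover $X^*\times_{Y_\reg}G^*\to X^*$. Its total space is connected, because it
maps properly onto $G^*$ with connected fibers. On the other hand $X^*$ is simply connected, since
it is obtained from $X$ by removing a subset of codimension at least two.
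So $f|_G$ has degree one, and Lemma (\ref{nojump}) applies.
\end{proof}

\section{Lifting rational curves}

In this section $X$ is a manifold with an ample divisor $H$, and $f\colon X\to Y$ is a contraction whose general fiber is
rationally connected of dimension $r\ge 0$.

Let $u\colon\pu\to Y$ be a non-constant morphism whose image meets $Y^0$.
A \emph{lift} of $u$ is a morphism $v\colon\pu\to X$ with $f\circ v=u$.
Denote by $X_u$ the normalization of the unique component of $X\times_Y\pu$ which dominates $\pu$.
The lifts of $u$ correspond to the sections of $X_u\to\pu$, so they exist by Theorem (\ref{ghs}).
We call a lift \emph{minimal} if its $H$-degree is the least possible. The minimal lifts form an open and closed subscheme $M(u)$
of the fiber of $\Hom(\pu,X)\to\Hom(\pu,Y)$ over $u$.

The following is the rigidity argument of Mori's bend and break \cite{Mo}. For its use in the study of sections of Fano fibrations see \cite{LT}.

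\begin{lemma}\label{minimal}
The scheme $M(u)$ is projective and $\ev_t\colon M(u)\to f^{-1}(u(t))$ is finite for every $t\in\pu$.
In particular $\dim M(u)\le r$. If $\dim M(u)=r$, then $X_u$ is a product over $\pu$.
\end{lemma}

\begin{proof}
A limit of graphs of minimal lifts is a $1$-cycle in $X\times_Y\pu$ of degree one over $\pu$.
It is the sum of the graph of a lift and of an effective cycle contained in fibers. The latter is zero, by the minimality of the $H$-degree.
So the quasi-projective scheme $M(u)$ is proper.\\
Suppose that $\ev_t$ contracts a curve $B\subset M(u)$. By the rigidity lemma, the evaluation $B\times\pu\to X$
contracts $B\times\{t'\}$ for every $t'$. Then all the points of $B$ define the same morphism, which is absurd.
Thus $\ev_t$ is finite, and choosing $t$ with $u(t)\in Y^0$ we get $\dim M(u)\le r$.\par
\smallskip
Assume now that $M(u)$ has a component of dimension $r$, and let $M_0$ be its normalization.
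The evaluation induces a surjection $M_0\times\pu\to X_u$. So $X_u$ is covered by a proper family of numerically equivalent sections.
By Proposition (\ref{rc}), Lemma (\ref{nojump}) applies to this family and to $X_u\to\pu$.
A general class is an irreducible curve, hence it is one of the sections. Therefore $X_u\simeq Z\times\pu$.
\end{proof}

\begin{proposition}\label{lift}
Assume that $Y$ is smooth and let $v$ be a minimal lift of $u$. Then
$$-K_X\cdot v\le -K_Y\cdot u.$$
If equality holds, then $X_u$ is a product over $\pu$.
\end{proposition}

\begin{proof}
By Lemma (\ref{minimal}) it is enough to show that $\dim_v M(u)\ge r-K_{X/Y}\cdot v$.
Consider the complex on $\pu$, placed in degrees $0$ and $1$,
$$\mathcal K:=[\,v^*T_X\xrightarrow{\ df\ }u^*T_Y\,].$$
The tangent space of $M(u)$ at $v$ is $\mathbb H^0(\mathcal K)$. We claim that $\mathbb H^1(\mathcal K)$ is an obstruction space.\par
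\smallskip
Let $A'\to A$ be a small extension of local Artin algebras with kernel $J$, and let $v_A$ be a deformation of $v$ over $A$ which lifts $u$.
Since $X$ is smooth, $v_A$ extends to morphisms $v_i$ over $A'$ on the members $U_i$ of an affine cover of $\pu$.
The differences $c_{ij}:=v_j-v_i$ are sections of $v^*T_X\otimes J$, the differences $b_i:=f\circ v_i-u$ are sections of $u^*T_Y\otimes J$,
and $b_j-b_i=df(c_{ij})$. So $(c_{ij},b_i)$ is a \v Cech $1$-cocycle of $\mathcal K\otimes J$.
Changing the $v_i$ changes it by an arbitrary coboundary.
Its cohomology class is functorial in the extension, and vanishes exactly when $v_A$ extends over $A'$ as a lift of $u$. This proves the claim.\par
\smallskip
As in \cite[I.2]{Ko}, it follows that $\dim_vM(u)\ge\dim\mathbb H^0(\mathcal K)-\dim\mathbb H^1(\mathcal K)$.
Since the image of $u$ meets $Y^0$, the sheaf $\coker df$ is torsion, so $\mathbb H^2(\mathcal K)=H^1(\coker df)=0$. Therefore
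$$\dim_vM(u)\ge\chi(v^*T_X)-\chi(u^*T_Y)=r-K_{X/Y}\cdot v.\qedhere$$
\end{proof}

\begin{remark}
For $Y=\pu$ the proposition says that a rationally connected fibration with smooth total space either is a product or has a section whose normal bundle
has negative degree. For smooth fibrations, the existence of a section of non-positive degree has a symplectic counterpart in the invertibility
of the Seidel element (\cite{Se}, \cite{McD}).
\end{remark}

We now lift families of curves. Here $Y$ is allowed to be singular.

\begin{lemma}\label{liftfam}
Let $W$ be a dominating family on $Y$. There is a family $V$ on $X$ such that composition with $f$ gives a dominant map $V\to W$, and
$$-K_X\cdot V\le\delta(W).$$
If equality holds, then for general $u\in W$ and every $x\in f^{-1}(u(0))$ there is a lift $v\in V$ of $u$ with $v(0)=x$.
In particular $V$ is then dominating.
\end{lemma}

\begin{proof}
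A general member of $W$ has a lift, and $\Hom(\pu,X)$ has countably many components.
So the image of one of them contains a dense subset of $W$. Since $W$ is a component of $\Hom(\pu,Y)$, this image is contained in $W$.
Among the components with this property choose $V$ of least $H$-degree.
There are finitely many components of smaller degree, so for general $u\in W$ the fiber $V_u$ is a closed subset of $M(u)$.
By Lemma (\ref{minimal}) and Proposition (\ref{basic}),
$$r\ge\dim V_u=\dim V-\dim W\ge -K_X\cdot V-\delta(W)+r.$$
This gives the inequality. In case of equality $\dim V_u=r$. The map $\ev_0\colon V_u\to f^{-1}(u(0))$ is finite,
and its target is irreducible of dimension $r$ since $u(0)\in Y^0$. Hence it is surjective.
\end{proof}

\begin{corollary}\label{dominate}
Let $W^1,\dots,W^s$ be dominating families which connect $Y$, and let $V^1,\dots,V^s$ be given by Lemma (\ref{liftfam}).
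If $-K_X\cdot V^i=\delta(W^i)$ for every $i$, then a general class with respect to $\V^1,\dots,\V^s$ dominates $Y$.
\end{corollary}

\begin{proof}
Let $U^i\subset W^i$ be a dense open subset on which the second assertion of Lemma (\ref{liftfam}) holds.
Take general points $x\in X$ and $y'\in Y$, and a chain $u_1,\dots,u_m$ from $f(x)$ to $y'$ as in Definition (\ref{connect}).
Choose successively lifts $v_j$ of $u_j$ in $\bigcup V^i$ with $v_1(0)=x$ and $v_{j+1}(0)=v_j(\infty)$.
Then $v_m(\infty)$ is equivalent to $x$ and lies over $y'$.
\end{proof}

\section{Main theorem}

We begin with a splitting criterion over a smooth base. It shows that the sign of $K_{X/Y}$ has to be tested only on curves
lying over a prescribed bounded set of curves of $Y$.

\begin{proposition}\label{criterion}
Let $f\colon X\to Y$ be a contraction between manifolds, with general fiber $F$, such that $-K_X$ is $f$-ample.
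Let $W^1,\dots,W^s$ be dominating families which connect $Y$. Then one of the following holds:
\begin{itemize}
\item[(a)] $X\simeq F\times Y$ over $Y$;
\item[(b)] there is a rational curve $C\subset X$ such that $K_{X/Y}\cdot C>0$ and $f_*C$ is a subcycle of a cycle in some $\W^i$.
\end{itemize}
If $X$ is Fano, then in case {\rm (b)} we can also require that $-K_X\cdot C<-K_Y\cdot W^i$.
\end{proposition}

\begin{proof}
The manifold $Y$ is rationally connected and $F$ is Fano or a point, so $X$ is rationally connected.
Let $V^i$ be given by Lemma (\ref{liftfam}); then $K_{X/Y}\cdot V^i\ge0$.
If this inequality is strict for some $i$, the image of a general member of $V^i$ has all the properties required of $C$.
So we can assume that $K_{X/Y}\cdot V^i=0$ for every $i$.\par
\smallskip
If a cycle of some $\V^i$ has a component $C$ with $K_{X/Y}\cdot C>0$, we are again in case (b).
The cycle must have other components, so if $X$ is Fano then $-K_X\cdot C<-K_X\cdot V^i=-K_Y\cdot W^i$.\par
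\smallskip
Otherwise $K_{X/Y}$ is non-positive on all these components and has degree zero on each cycle, so it is trivial on every component.
By Proposition (\ref{rc}) it is trivial on every curve contained in a class. As $-K_{X/Y}$ is $f$-ample, no such curve is contracted by $f$.
A general class dominates $Y$ by Corollary (\ref{dominate}), and Proposition (\ref{product}) gives (a).
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Fano manifold and let $f\colon X\to Y$ be a contraction with general fiber $F$.
\begin{enumerate}
\item If $Y$ is smooth, then $-K_Y\cdot C\ge i_X$ for every rational curve $C$ which is not contained in the
discriminant of $f$. In particular, $i_X\le i_Y$ if $f$ is smooth.
\item Every dominating family $W$ of rational curves on $Y$ satisfies $\delta(W)\ge i_X$.
\item If $\delta(W)=i_X$ and $W$ connects $Y$, then $X\simeq F\times Y$ over $Y$.
\end{enumerate}
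\end{theorem}

\begin{proof}
By adjunction $F$ is Fano or a point, so the results of the previous section apply.
Every non-constant $v\colon\pu\to X$ satisfies $-K_X\cdot v\ge i_X$.
Hence (1) follows from Proposition (\ref{lift}), applied to the normalization of $C$, and (2) follows from Lemma (\ref{liftfam}).\par
\medskip
To prove (3), let $V$ be given by Lemma (\ref{liftfam}). Then $-K_X\cdot V=\delta(W)=i_X$,
so $V$ is dominating and unsplit.
By Proposition (\ref{rc}), every curve contained in a class with respect to $\V$ is numerically proportional to the curves of $V$.
These are not contracted by $f$, so condition (i) of Lemma (\ref{nojump}) holds. Condition (ii) holds by Corollary (\ref{dominate}).
Thus $f$ is equidimensional and $K_{X/Y}$ is defined.\par
\smallskip
The complement of $f^{-1}(Y_\reg)$ has codimension at least two, so a general curve of $V$ misses it.
Since $V$ dominates $W$, a general curve of $W$ is contained in $Y_\reg$, and $\delta(W)=-K_Y\cdot W$ by Proposition (\ref{basic}). Therefore
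$$K_{X/Y}\cdot V=-i_X+\delta(W)=0.$$
It follows that $K_{X/Y}$ is numerically trivial on a general class, and we conclude by Proposition (\ref{product}).
\end{proof}

For smooth morphisms we obtain the following extension of parts (a) and (c) of \cite[Lemme 2.5]{BCDD}.

\begin{corollary}\label{smooth}
Let $f\colon X\to Y$ be a smooth contraction of a Fano manifold. Then $i_X\le i_Y$.
If $i_X=i_Y$, then $X\times_Y\pu$ is a product over $\pu$ for every morphism $\pu\to Y$ of anticanonical degree $i_Y$.
If moreover two general points of $Y$ are joined by a chain of free curves of degree $i_Y$, then $X\simeq F\times Y$ over $Y$.
\end{corollary}

\begin{proof}
The first two assertions follow from Proposition (\ref{lift}), since here $X_u=X\times_Y\pu$.
Under the last assumption, finitely many families of degree $i_Y$ connect $Y$, by Remark (\ref{free}).
Case (b) of Proposition (\ref{criterion}) would then give a rational curve on $X$ of degree less than $i_X$.
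\end{proof}

We do not know whether the assumption on chains can be replaced by $\rho_Y=1$ when no curve of degree $i_Y$ is free.

The next two statements reduce to the Fano case of Theorem (\ref{char}) when $f$ is the identity.
The inequality in the first one is known, as recalled in the Introduction.

\begin{corollary}\label{proj}
Let $X$ be a Fano manifold and let $f\colon X\to Y$ be a contraction onto a variety of dimension $k$.
Then $i_X\le k+1$. If equality holds, then $Y\simeq\proj^k$ and $X\simeq F\times\proj^k$ over $Y$.
\end{corollary}

\begin{proof}
The variety $Y$ is uniruled. Let $W$ be a dominating family of least degree with respect to an ample divisor on $Y$.
Its curves through a general point do not split, so by bend and break \cite[II.5.5]{Ko} the general non-empty fibers of
$(\ev_0,\ev_\infty)\colon W\to Y\times Y$ have dimension one. Hence $i_X\le\delta(W)\le k+1$.\\
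If $i_X=k+1$, then $\dim W=2k+1$ and this map is dominant, so $W$ connects $Y$. By Theorem (\ref{main}), $X\simeq F\times Y$.
Thus $Y$ is a Fano manifold with $i_Y\ge k+1$, and Theorem (\ref{char}) applies.
\end{proof}

\begin{corollary}\label{quad}
Let $X$ be a Fano manifold and let $f\colon X\to Y$ be a contraction onto a manifold of dimension $k\ge3$.
If $i_X\ge k$, then either $Y\simeq\proj^k$, or $Y\simeq\quadr^k$ and $X\simeq F\times\quadr^k$ over $Y$.
\end{corollary}

\begin{proof}
Assume that $Y\not\simeq\proj^k$. By Theorems (\ref{char}) and (\ref{main}) there is a dominating family $W$ on $Y$ with $-K_Y\cdot W=k=i_X$.
If $W$ connects $Y$, then $X\simeq F\times Y$. In this case $Y$ is Fano with $i_Y=k$, hence a quadric.\par
\smallskip
Suppose that $W$ does not connect $Y$, and let $\pi\colon Y\dashrightarrow T$ be as in Proposition (\ref{freequot}), so that $\dim T>0$.
The family $V$ of Lemma (\ref{liftfam}) is dominating and unsplit, of anticanonical degree $k$.
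Let $S$ be a component of $\loc(V_x)$, for a general $x\in X$.
Then $\dim S\ge k-1$, and every curve in $S$ is numerically proportional to the curves of $V$; in particular $f|_S$ is finite.
Since $f(S)$ lies in the closure $D$ of a general fiber of $\pi$, we get that $T$ is a curve and $D=f(S)$.
As $Y$ is rationally connected, we can take $T=\pu$.\\
A general curve of $W$ misses the indeterminacy locus of $\pi$ and is contracted by $\pi$, so $D\cdot W=0$.
Every curve in $D$ is numerically proportional to the curves of $W$, so $D|_D$ is numerically trivial.
Hence two general members of the pencil are disjoint, and $\pi$ is a morphism.
Corollary (\ref{proj}), applied to $\pi\circ f$, gives $i_X\le 2$, a contradiction.
\end{proof}

\section{Examples}

The first example shows that the splitting fails as soon as the pseudoindex drops by one, already for projective bundles.

\begin{example}
Let $Y\subset\proj^N$ be a manifold of dimension at least two which contains a line, and assume that $-K_Y=mh$ with $m\ge2$, where $h$ is the hyperplane class.
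Then $i_Y=m$. Let $X\subset Y\times(\proj^N)^\vee$ be the universal hyperplane section, which is a projective bundle over $Y$,
and let $\xi$ be the hyperplane class of the second factor. Then
$$-K_X=(m-1)h+N\xi .$$
A line of $Y$ together with a hyperplane containing it gives a curve $C\subset X$ with $-K_X\cdot C=m-1$.
Since $N\ge m-1$, we have $i_X=i_Y-1$. As $K_{X/Y}\cdot C=1$, the bundle is not a product.
\end{example}

In part (3) of Theorem (\ref{main}) the assumption that $W$ connects $Y$ cannot be replaced by $\rho_Y=1$ if $Y$ is singular.

\begin{example}
Let $2\le a\le k-2$, and let $f$ be the contraction of $X=\proj_{\proj^{k-1}}(\Ol\oplus\Ol(a))$ onto the cone $Y$ over the
$a$-th Veronese embedding of $\proj^{k-1}$. Then $X$ is Fano with $i_X=2$, and the rulings of $Y$ form a dominating family with $\delta=2$.
However $f$ is birational and is not an isomorphism.
\end{example}

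Finally, Wi\'sniewski \cite{Wi} observed that the base of a Fano conic bundle need not be Fano.
A quadric bundle with very degenerate fibers shows that, even when the base of a flat contraction is a Fano manifold,
there is no bound for $i_X$ in terms of $i_Y$.

\begin{example}\label{flat}
Fix $a\ge1$ and set $c:=a+2$. Let $B:=\proj^{2ac}$, with hyperplane class $h$, and consider the bundles of one-dimensional quotients
$$Y:=\proj_B(\Ol\oplus\Ol(2a)^{\oplus c}),\qquad Y':=\proj_B(\Ol(a)\oplus\Ol^{\oplus c}),$$
with tautological classes $\eta$ and $\zeta$. Then $-K_Y=(c+1)\eta+h$ is ample.
A line in the section of $Y\to B$ on which $\eta$ is trivial has anticanonical degree one, so $i_Y=1$.\\
The summands give fiber coordinates $t_0\in H^0(\eta)$, $t_1,\dots,t_c\in H^0(\eta-2ah)$ on $Y$, and
$x_0\in H^0(\zeta-ah)$, $x_1,\dots,x_c\in H^0(\zeta)$ on $Y'$. Define
$$X:=\{t_0x_0^2+t_1x_1^2+\dots+t_cx_c^2=0\}\subset Y\times_BY',$$
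a divisor of class $\eta+2\zeta-2ah$. It is a $\proj^{c-1}$-bundle over $Y'$, hence smooth.
The projection $f\colon X\to Y$ is flat, and its fibers are quadrics of dimension $c-1$.
The anticanonical class of $Y\times_BY'$ is $(c+1)\eta+(c+1)\zeta+(1-a)h$, so by adjunction
$$-K_X=(a+2)\eta+(a+1)\zeta+(a+1)h.$$
The classes $\eta$, $\zeta$, $h$ are nef and their sum is ample. Therefore $X$ is a Fano manifold with $i_X\ge a+1$.
\end{example}

\begin{thebibliography}{CMSB}

\bibitem[ACO]{ACO} M. Andreatta, E. Chierici and G. Occhetta, \emph{Generalized Mukai conjecture for special Fano varieties}, Cent. Eur. J. Math. 2 (2004).

\bibitem[AW]{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. 146 (2001).

\bibitem[Bo]{Bo} L. Bonavero, \emph{Pseudo-index of Fano manifolds and smooth blow-ups}, Geom. Dedicata 114 (2005); arXiv:math/0309460.

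\bibitem[BCDD]{BCDD} L. Bonavero, C. Casagrande, O. Debarre and S. Druel, \emph{Sur une conjecture de Mukai}, Comment. Math. Helv. 78 (2003); arXiv:math/0204314.

\bibitem[BCD]{BCD} L. Bonavero, C. Casagrande and S. Druel, \emph{On covering and quasi-unsplit families of curves}, J. Eur. Math. Soc. 9 (2007).

\bibitem[Ca]{Ca} F. Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[CCM]{CCM} F. Campana, J. Cao and S. Matsumura, \emph{Projective klt pairs with nef anti-canonical divisor}, Algebr. Geom. 8 (2021).

\bibitem[CH]{CH} J. Cao and A. H\"oring, \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28 (2019).

\bibitem[CMSB]{CMSB} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002).

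\bibitem[De]{De} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem[DH]{DH} T. Dedieu and A. H\"oring, \emph{Numerical characterisation of quadrics}, Algebr. Geom. 4 (2017).

\bibitem[Fu]{Fu} K. Fujita, \emph{Around the Mukai conjecture for Fano manifolds}, Eur. J. Math. 2 (2016); arXiv:1409.8433.

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992).

\bibitem[LT]{LT} B. Lehmann and S. Tanimoto, \emph{Classifying sections of del Pezzo fibrations, I}, J. Eur. Math. Soc. 26 (2024).

\bibitem[McD]{McD} D. McDuff, \emph{Quantum homology of fibrations over $S^2$}, Internat. J. Math. 11 (2000).

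\bibitem[Mi]{Mi} Y. Miyaoka, \emph{Numerical characterisations of hyperquadrics}, Adv. Stud. Pure Math. 42 (2004).

\bibitem[Mo]{Mo} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979).

\bibitem[NO]{NO} C. Novelli and G. Occhetta, \emph{Manifolds covered by lines and extremal rays}, arXiv:0805.2069.

\bibitem[Se]{Se} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

\bibitem[Wa]{Wa} K. Watanabe, \emph{Smooth Fano varieties with pseudoindex equal to half of their dimension}, arXiv:2411.00379.

\bibitem[Wi]{Wi} J. A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991).

\bibitem[Zh]{Zh} Y. Zhang, \emph{A criterion for associated bundles and the weak Beauville--Bogomolov decomposition}, arXiv:2608.10219.

\end{thebibliography}

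\end{document}
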